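\documentclass[11pt,a4paper,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\qed}{\nopagebreak\hspace*{\fill}{\vrule width6pt height6pt depth0pt}\par}

\begin{document}

\begin{center}
{\Large\bf A short proof of the Nourdin--Peccati--Reinert bound\\[2pt] for Rademacher functionals}\\~\\
Claude. Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:} We give a short, self-contained proof of the bound of Nourdin, Peccati and Reinert on the Gaussian approximation of a functional of infinitely many random signs. An average over a single sign replaces the discrete chain rule and the divergence operator. The estimates on the Stein equation, which the original proof takes from the literature, are all derived from one tail inequality and the second derivative test. The argument also removes a fourth moment assumption and lowers the constant $20/3$ to $4/3$.}

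\section{Introduction}

Stein's method \cite{Stein} and the discrete Malliavin calculus of Bernoulli sequences (see \cite{Privault}) were brought together by Nourdin, Peccati and Reinert in \cite{NPR}. Their main result, \cite[Theorem 3.1]{NPR}, concerns a centered functional $F\in{\rm dom}D$ of independent symmetric signs such that $\sum_kE|D_kF|^4<\infty$; the notation is recalled in Section \ref{SS:setup}. It states that, for $h\in\mathcal C_b^2$ and $Z\sim\mathscr N(0,1)$,
\begin{equation}\label{NPR}
|E[h(F)]-E[h(Z)]|\leq\min(4\|h\|_\infty,\|h''\|_\infty)\,B_1+\|h''\|_\infty B_2,
\end{equation}
where
\begin{equation}\label{B}
B_1=E\big|1-\langle DF,-DL^{-1}F\rangle_{\ell^2(\N)}\big|,\qquad
B_2=\frac{20}{3}\,E\big\langle|DL^{-1}F|,|DF|^3\big\rangle_{\ell^2(\N)}.
\end{equation}
The applications of \cite{NPR} to multiple integrals, weighted runs and sparse sets rest on this inequality.

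The purpose of this note is to prove (\ref{NPR}) from the Walsh expansion of $F$ and one-variable calculus alone. Below, $f$ denotes the solution of the Stein equation. The proof departs from the original one in three respects.
\begin{itemize}
\item[(i)] {\sl There is no chain rule.} In \cite{NPR}, $D_kf(F)$ is expanded around $F$. This produces three remainders and a second-order term, which must be shown to be integrable and centered. We average over the $k$th sign before estimating anything. The second-order term then never appears, and the fourth moment assumption is not needed.
\item[(ii)] {\sl There is no divergence operator.} We expand $F$ but never apply $D$ to $f(F)$, so we do not have to check that $f(F)\in{\rm dom}D$.
\item[(iii)] {\sl No estimate on $f$ is quoted.} The original proof uses Stein's bound on $f'$, a second bound on $f'$ coming from the Ornstein--Uhlenbeck semigroup \cite{Barbour,Goetze}, and Daly's theorem on $f'''$ \cite{Daly}. The last of these rests on an integral representation involving higher derivatives of the Mills ratio (see \cite[Theorem 1.6]{RS} for a recent account). We obtain all three estimates, with a constant that suffices, in about a dozen lines.
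\end{itemize}

Privault and Torrisi \cite{PT} extended (\ref{NPR}) to non-symmetric signs, using a chain rule of the same type as in \cite{NPR}. Zheng \cite{Zheng} found a shorter chain rule, whose remainder is quadratic in $D_kF$ rather than cubic. It leads to a bound in the Wasserstein distance; for the Kolmogorov distance, see \cite{KRT,ERTZ}. These last three results do not contain (\ref{NPR}): for a normalized sum of $n$ signs they cannot beat the order $n^{-1/2}$, whereas (\ref{NPR}) gives $n^{-1}$.

Our tools have well-known antecedents. Lemma \ref{L:sign} is the error bound for the trapezoidal rule. Its use as an approximate integration by parts for a random sign is familiar from spin glass theory \cite{Talagrand}, and it reflects the fact that the zero-bias transform of a sign is uniform on $[-1,1]$ (see \cite{GR}). The trapezoidal rule also appears in the high-dimensional Gaussian approximation of \cite{CCKK}. Lemma \ref{L:tail} is Stein's computation \cite[Lemma II.3]{Stein}, stated as an a priori estimate.

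The work closest to point (iii) is that of D\"obler, Gaunt and Vollmer \cite{DGV}. The idea of applying a low-order estimate to the differentiated Stein equation is theirs, as is the observation that this simplifies the Gaussian case at the price of larger constants. Their scheme requires that each new right-hand side be centered and that each derivative be the distinguished solution of its equation. The a priori form of Lemma \ref{L:tail} makes these verifications unnecessary, and the second derivative test, that is, the usual maximum principle, closes the iteration without the semigroup.

Section \ref{S:tools} fixes the notation and proves three lemmas. Section \ref{S:bound} deduces the bound from them. The Appendix, which is not needed for the proof, recovers Daly's optimal constant by the same method.

\section{Framework and tools}\label{S:tools}

\subsection{The setup}\label{SS:setup}

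Let $X=\{X_k:k\geq1\}$ be independent random variables with $P(X_k=\pm1)=1/2$. The products $X_A=\prod_{i\in A}X_i$, where $A$ runs over the finite subsets of $\N$, form an orthonormal basis of $L^2(\sigma\{X\})$. A centered element $F$ of this space can therefore be written as $F=\sum_{A\neq\varnothing}c_AX_A$. One says that $F\in{\rm dom}D$ if $\sum_A|A|c_A^2<\infty$, and one sets
\[
D_kF=\sum_{A\ni k}c_AX_{A\setminus\{k\}},\qquad L^{-1}F=-\sum_{A\neq\varnothing}\frac{c_A}{|A|}X_A .
\]
These are the definitions of \cite{NPR}, whose kernels $f_n$ are given by $n!f_n(i_1,\ldots,i_n)=c_{\{i_1,\ldots,i_n\}}$ for distinct indices.

Fix a centered $F\in{\rm dom}D$, and write
\[
U_k=-D_kL^{-1}F=\sum_{A\ni k}\frac{c_A}{|A|}X_{A\setminus\{k\}},\qquad G_k=\sum_{A\not\ni k}c_AX_A .
\]
Three facts can be read off from these series.
\begin{itemize}
\item[(a)] $F=G_k+X_kD_kF$, and the variables $G_k$, $D_kF$, $U_k$ are functions of $\{X_j:j\neq k\}$.
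\item[(b)] $F=\sum_kX_kU_k$ in $L^2$. Indeed, by dominated convergence,
\[
E\Big[\Big(F-\sum_{k\leq n}X_kU_k\Big)^2\Big]=\sum_{A\neq\varnothing}\Big(\frac{|A\setminus\{1,\ldots,n\}|}{|A|}\Big)^2c_A^2\longrightarrow0 .
\]
\item[(c)] $\sum_kE|U_kD_kF|<\infty$. This follows from the Cauchy--Schwarz inequality, since $\sum_kE[U_k^2]\leq\sum_kE[(D_kF)^2]=\sum_A|A|c_A^2$.
\end{itemize}

\subsection{Averaging over one sign}

\begin{lemma}\label{L:sign}
Let $f:\R\to\R$ be three times differentiable with $f'''$ bounded, and let $P(\e=\pm1)=1/2$. For all $a,b\in\R$,
\[
\big|E[\,bf'(a+b\e)-\e f(a+b\e)\,]\big|\leq\frac13\|f'''\|_\infty|b|^3 .
\]
\end{lemma}
{\it Proof}. Fix $a$ and call the expectation $\psi(b)$. Then $\psi(0)=0$. When we differentiate, the two terms containing $f'$ cancel because $\e^2=1$, and so
\[
\psi'(b)=b\,E[\e f''(a+b\e)]=\frac b2\big(f''(a+b)-f''(a-b)\big).
\]
Hence $|\psi'(b)|\leq\|f'''\|_\infty b^2$, and it remains to integrate. \qed

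\subsection{The Stein equation}

As in \cite{NPR}, $\mathcal C_b^2$ is the class of twice differentiable functions $h:\R\to\R$ such that $h$, $h'$ and $h''$ are bounded.

\begin{lemma}\label{L:tail}
Let $u:\R\to\R$ be differentiable, with $u(x)e^{-x^2/2}\to0$ as $|x|\to\infty$. If $|u'(x)-xu(x)|\leq M$ for all $x$, then $|xu(x)|\leq M$ and $|u'(x)|\leq2M$ for all $x$.
\end{lemma}
{\it Proof}. The derivative of $u(y)e^{-y^2/2}$ is at most $Me^{-y^2/2}$ in absolute value. Integrating it over $(x,\infty)$ if $x>0$, and over $(-\infty,x)$ if $x<0$, we get
\[
|xu(x)|e^{-x^2/2}\leq M\int_{|x|}^\infty|x|e^{-y^2/2}dy\leq M\int_{|x|}^\infty ye^{-y^2/2}dy=Me^{-x^2/2}.
\]
The bound on $u'$ follows by the triangle inequality. \qed

\begin{lemma}\label{L:stein}
Let $h\in\mathcal C_b^2$ and $Z\sim\mathscr N(0,1)$. The equation
\begin{equation}\label{S0}
f'(x)-xf(x)=h(x)-E[h(Z)]
\end{equation}
has a bounded, three times differentiable solution such that
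\[
\|f'\|_\infty\leq\min\big(4\|h\|_\infty,\tfrac12\|h''\|_\infty\big),\qquad\|f'''\|_\infty\leq4\|h''\|_\infty .
\]
\end{lemma}
{\it Proof}. Define $f$ by $f(x)e^{-x^2/2}=\int_{-\infty}^x(h(y)-E[h(Z)])e^{-y^2/2}dy$. This integral tends to $0$ as $|x|\to\infty$, and $f$ solves (\ref{S0}). The equation shows that $f$ is three times differentiable, with
\begin{align}
f''(x)-xf'(x)&=h'(x)+f(x),\label{S1}\\
f'''(x)-xf''(x)&=h''(x)+2f'(x).\label{S2}
\end{align}
We apply Lemma \ref{L:tail} to each of the three equations in turn.

Take $u=f$ and use (\ref{S0}). We find that $\|f'\|_\infty\leq4\|h\|_\infty$ and that $xf(x)$ is bounded. Being continuous, $f$ is bounded as well.

Take $u=f'$ and use (\ref{S1}). We find that $f''$ and $xf'(x)$ are bounded. Thus $f'$ vanishes at infinity, and $|f'|$ attains its maximum at some point $x_0$. Replacing $(h,f)$ by $(-h,-f)$ if necessary, we may assume that $f'(x_0)=\|f'\|_\infty$. Then $f''(x_0)=0$ and $f'''(x_0)\leq0$, so (\ref{S2}) gives
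\[
2\|f'\|_\infty=f'''(x_0)-h''(x_0)\leq\|h''\|_\infty .
\]

Finally, take $u=f''$ and use (\ref{S2}), whose right-hand side is now known to be bounded by $2\|h''\|_\infty$. We find that $\|f'''\|_\infty\leq4\|h''\|_\infty$. \qed

\section{The bound for Rademacher functionals}\label{S:bound}

\subsection{Main result}

The following statement contains (\ref{NPR}). It has one assumption fewer and smaller constants.

\begin{thm}\label{T:main}
Let $F\in{\rm dom}D$ be centered, let $h\in\mathcal C_b^2$ and let $Z\sim\mathscr N(0,1)$. With $B_1$ and $B_2$ as in {\rm(\ref{B})},
\begin{equation}\label{main}
|E[h(F)]-E[h(Z)]|\leq\min\big(4\|h\|_\infty,\tfrac12\|h''\|_\infty\big)\,B_1+\tfrac15\|h''\|_\infty B_2 .
\end{equation}
Moreover, $B_1\leq\sqrt{E[(1-\langle DF,-DL^{-1}F\rangle_{\ell^2(\N)})^2]}$.
\end{thm}
{\it Proof}. Let $f$ be given by Lemma \ref{L:stein}, and put $\Gamma=\sum_kU_kD_kF=\langle DF,-DL^{-1}F\rangle_{\ell^2(\N)}$. Since $f$ and $f'$ are bounded, (b) and (c) give
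\[
E[Ff(F)]=\sum_kE[U_kX_kf(F)],\qquad E[\Gamma f'(F)]=\sum_kE[U_k\,D_kF\,f'(F)].
\]
Therefore, by (\ref{S0}),
\[
E[h(F)]-E[h(Z)]=E[(1-\Gamma)f'(F)]+\sum_kE\big[U_k\big(D_kF\,f'(F)-X_kf(F)\big)\big].
\]
In the $k$th summand, condition on $\{X_j:j\neq k\}$. By (a), this fixes $U_k$, and Lemma \ref{L:sign} applies with $a=G_k$, $b=D_kF$ and $\e=X_k$. We obtain
\[
|E[h(F)]-E[h(Z)]|\leq\|f'\|_\infty E|1-\Gamma|+\frac13\|f'''\|_\infty\sum_kE\big[|U_k||D_kF|^3\big].
\]
Here $E|1-\Gamma|=B_1$ and the last sum equals $\frac3{20}B_2$, so Lemma \ref{L:stein} yields (\ref{main}). The final assertion is the Cauchy--Schwarz inequality. \qed

\begin{rem}{\rm
\begin{itemize}
\item[1.] As in \cite{NPR}, $B_2$ may be infinite. If $h''\equiv0$, then $h$ is constant, and (\ref{main}) holds with the convention $0\times\infty=0$.
\item[2.] The proof uses only properties (a)--(c) of the sequence $U_k$. They also hold for $U_k=E[D_kF\,|\,X_1,\ldots,X_{k-1}]=\sum_{\max A=k}c_AX_{A\setminus\{k\}}$. Thus (\ref{main}) remains true when $-DL^{-1}F$ is replaced in (\ref{B}) by this Clark--Ocone integrand, a choice considered in \cite{PT}.
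\end{itemize}}
\end{rem}

\subsection{An example: weighted sums of signs}

\begin{example}{\rm
Let $F=\sum_k\alpha_kX_k$ with $\sum_k\alpha_k^2=1$. Then $U_k=D_kF=\alpha_k$, so $B_1=0$ and
\[
|E[h(F)]-E[h(Z)]|\leq\frac43\|h''\|_\infty\sum_k\alpha_k^4 .
\]
For $n$ equal weights the right-hand side is $4\|h''\|_\infty/(3n)$, compared with $20\|h''\|_\infty/(3n)$ in \cite{NPR}.}
\end{example}

\section*{Appendix: Recovering Daly's constant}

Daly \cite{Daly} proved the optimal bound $\|f'''\|_\infty\leq2\|h''\|_\infty$. It follows from Lemma \ref{L:stein} by one more integration.

By (\ref{S2}), the bounded function $v=f'''-h''$ equals $xf''+2f'$. Hence it is differentiable, with $v'=xf'''+3f''$. Substituting $f'''=v+h''$ and $xf''=v-2f'$, we get
\[
\big|xv'-(x^2+3)v\big|=\big|x^2h''-6f'\big|\leq(x^2+3)\|h''\|_\infty .
\]
For $x\neq0$ let $w(x)=x^{-3}e^{-x^2/2}$, so that $w'=-(x^2+3)w/x<0$. Multiplying the last inequality by $w/x>0$ gives $|(vw)'|\leq-\|h''\|_\infty w'$. Integrate over $(x,\infty)$ if $x>0$, and over $(-\infty,x)$ if $x<0$. The result is $|v(x)|\leq\|h''\|_\infty$, which extends to $x=0$ by continuity. Therefore $\|f'''\|_\infty\leq2\|h''\|_\infty$.

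With this estimate, the factor $\frac15$ in (\ref{main}) becomes $\frac1{10}$; that is, the constant $20/3$ of \cite{NPR} can be replaced by $2/3$.

\begin{thebibliography}{99}

\bibitem{Barbour} A.D. Barbour (1990). Stein's method for diffusion approximations. {\it Probab. Theory Related Fields} {\bf 84}, 297--322.

\bibitem{CCKK} V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

\bibitem{Daly} F. Daly (2008). Upper bounds for Stein-type operators. {\it Electron. J. Probab.} {\bf 13}, 566--587.

\bibitem{DGV} C. D\"obler, R.E. Gaunt and S.J. Vollmer (2017). An iterative technique for bounding derivatives of solutions of Stein equations. {\it Electron. J. Probab.} {\bf 22}. arXiv:1510.02623.

\bibitem{ERTZ} P. Eichelsbacher, B. Redno{\ss}, C. Th\"ale and G. Zheng (2023). A simplified second-order Gaussian Poincar\'e inequality in discrete setting with applications. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 59}, 271--302.

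\bibitem{GR} L. Goldstein and G. Reinert (1997). Stein's method and the zero bias transformation with application to simple random sampling. {\it Ann. Appl. Probab.} {\bf 7}, 935--952.

\bibitem{Goetze} F. G\"otze (1991). On the rate of convergence in the multivariate CLT. {\it Ann. Probab.} {\bf 19}, 724--739.

\bibitem{KRT} K. Krokowski, A. Reichenbachs and C. Th\"ale (2016). Berry--Esseen bounds and multivariate limit theorems for functionals of Rademacher sequences. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 52}. arXiv:1404.0962.

\bibitem{NPR} I. Nourdin, G. Peccati and G. Reinert (2010). Stein's method and stochastic analysis of Rademacher functionals. {\it Electron. J. Probab.} {\bf 15}, 1703--1742. arXiv:0810.2890.

\bibitem{Privault} N. Privault (2008). Stochastic analysis of Bernoulli processes. {\it Probab. Surv.} {\bf 5}, 435--483.

\bibitem{PT} N. Privault and G.L. Torrisi (2015). The Stein and Chen--Stein methods for functionals of non-symmetric Bernoulli processes. {\it ALEA} {\bf 12}, 309--356.

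\bibitem{RS} F. Rapin and Y. Swan (2026). Representations of solutions to Stein equations and their derivatives over their support. arXiv:2609.17881.

\bibitem{Stein} C. Stein (1986). {\it Approximate Computation of Expectations}. IMS, Hayward, CA.

\bibitem{Talagrand} M. Talagrand (2011). {\it Mean Field Models for Spin Glasses, Volume I}. Springer, Berlin.

\bibitem{Zheng} G. Zheng (2017). Normal approximation and almost sure central limit theorem for non-symmetric Rademacher functionals. {\it Stochastic Process. Appl.} {\bf 127}. arXiv:1603.04661.

\end{thebibliography}

\end{document}
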